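# Validity and breakdown of the next to leading order effective action of O(N) models

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the term of order $N^0$ in the exact effective potential for composite operators of a lattice Ginzburg-Landau model with $N$ components and polynomial interaction. The estimates are uniform in the volume and allow Goldstone singularities. The known bubble-chain formula is proved whenever the product of the longitudinal propagator and its self-energy is at most one. Arbitrarily close to this threshold we exhibit propagators for which the formula is false, and we compute the correct value. The method also gives the next to leading free energy for frustrated couplings, and a proof of nematic order at large finite $N$.

## 1 The CJT formalism in variational form

A variational approximation is most useful when its distance from the exact functional is known. For the effective action of Cornwall, Jackiw and Tomboulis (CJT) [1], the standard approximation at strong coupling is the $1/N$ expansion. Its next to leading order is Bray's screening approximation [2], which Dominici and Marini Bettolo Marconi [3] extended to the broken phase. Their functional has since been used out of equilibrium [4] and renormalized [5], and the expansion has been carried one order further [6]. These works sum diagrams and do not estimate the remainder.

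On the rigorous side, Lin and Lindsey [7] constructed the functional on finite lattices. Shcherbina [8] obtained the leading order of the $N$-vector model for all summable couplings. For nearest neighbour couplings, Kupiainen [9] proved the $1/N$ series above the critical temperature. At and below it, Jiang, Hou and Li [10] recently bounded the distance from the leading order, uniformly in the volume.

In this paper we find a domain, with a sharp threshold, on which the functional of [3] is the true next to leading order (Theorem 1). We then compute this order of the free energy without assuming ferromagnetism or reflection positivity (Theorem 2). When several wave vectors can condense, it differs from the formula of [3] and selects the ordered state. We know of no earlier proof of these results.

Let $\Lambda\subset\mathbb Z^d$ be a cube of side $L$, and let $S$ be an action growing faster than quadratically. We put $Z[J,K]=\int d\phi\,e^{-S+J\phi+\phi K\phi/2}$. With the sign opposite to that of [3], the CJT functional is

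$$\Gamma_\Lambda(\phi_c,\mathcal G)=\sup_{J,K}\Big[J\phi_c+\tfrac12{\rm Tr}\,K(\mathcal G+\phi_c\phi_c)-\ln Z[J,K]\Big]=\min_P\big[\langle S\rangle_P-h(P)\big].\tag{1.1}$$

Here $h$ is the entropy, and $P$ runs over the probability measures with mean $\phi_c$ and covariance $\mathcal G>0$. Gibbs' inequality bounds the supremum by the minimum. Equality holds because every such pair $(\phi_c,\mathcal G)$ is produced by some pair of sources ([11], Theorem 9.2; see [7] for $J=0$).

We use three standard properties of the relative entropy $H$.

- (E1) $H(P|Q)\ge\langle f\rangle_P-\ln\langle e^f\rangle_Q$, with equality for $P\propto e^fQ$.
- (E2) $H$ does not increase when the same map, possibly random, is applied to both measures.
- (E3) If $Q$ is the Gaussian with the mean and covariance of $P$, then $H(P|Q)=h(Q)-h(P)$. Moreover $H(P|R)=H(P|Q)+H(Q|R)$ for every Gaussian $R$.

We write $\int_p=\int_{[-\pi,\pi]^d}d^dp/(2\pi)^d$. For an even function $\hat f$ we put $f(x)=\int_pe^{ipx}\hat f(p)$, and $f_B$ is the matrix $f(x-y)$ on a cube $B$. Let $\hat f>0$ almost everywhere, with $\hat f$ and $\ln\hat f$ integrable. The following facts are classical; the limits refer to growing cubes.

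- (T1) $|B|^{-1}{\rm Tr}\,g_Bf_B\to\int_p\hat g\hat f$ for bounded $\hat g$.
- (T2) $(f_B)^{-1}\le(1/\hat f)_B$ if $1/\hat f$ is integrable.
- (T3) $|B|^{-1}\ln\det f_B$ is at least $\int_p\ln\hat f$ and converges to it.

Indeed, (T1) is Fejér's theorem, and (T2) follows from $wf_B^{-1}w=\sup_v(2vw-vf_Bv)$. The inequality in (T3) is Jensen's. The limit follows from it, from (T1), and from $\ln\det f_B\le{\rm Tr}\,g_Bf_B-|B|-\ln\det g_B$ with $\hat g=1/(\hat f+\eta)$ and $\eta\to0$.

Finally, the entrywise product $\circ$ preserves positivity of matrices. For $M\ge1$ and $M'\ge0$,

$$0\le\ln\det(M+M')-\ln\det M\le{\rm Tr}M',\qquad{\rm Tr}\,[M^{-1}-(M+M')^{-1}]\le{\rm Tr}M'.\tag{1.2}$$

## 2 The effective potential of the O(N) model

For $\phi_x\in\mathbb R^N$ we consider the action

$$S=\tfrac12\sum_{x,y\in\Lambda}\epsilon(x-y)\,\phi_x\cdot\phi_y+N\sum_{x\in\Lambda}U(\phi_x^2/N).\tag{2.1}$$

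The coupling $\epsilon$ is even and summable. The polynomial $U$ has degree at least two and a positive leading coefficient. The model of [3] has $U(s)=\mu^2s/2+\lambda s^2/24$.

We prescribe $\phi_c=\sqrt Nm\,e_1$, the covariance $G_L$ for the first component, and $G_T\equiv G$ for each of the others, with no cross covariances. We assume that:

- $\hat G_L$ and $\ln\hat G_L$ are integrable;
- $\hat G$ is integrable and lower semicontinuous, with values in $(0,\infty]$.

Goldstone poles are thus allowed. We put $\rho=m^2+G(0)$ and $u=U''(\rho)$, and require, for some $\kappa>0$,

$$U(s)-U(\rho)-U'(\rho)(s-\rho)\ge\kappa(s-\rho)^2\qquad(s\ge0).\tag{2.2}$$

This holds whenever $U''>0$ on $[0,\infty)$. It also admits nonconvex potentials, sextic ones for instance. We define

$$Y_x=\frac{\phi_x^2-N\rho}{\sqrt N},\qquad W_N(Y)=N\big[U(\rho+Y/\sqrt N)-U(\rho)\big]-\sqrt N\,U'(\rho)Y.$$

Then $W_N(Y_x)\ge\kappa Y_x^2$, and $W_N(Y)-uY^2/2$ is a polynomial with coefficients $O(N^{-1/2})$.

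Let $Q$ be the Gaussian with the prescribed moments. By (1.1) and (E3),

$$\frac{\Gamma_\Lambda}{|\Lambda|}=V^0_\Lambda+\Phi,\qquad\Phi=\frac1{|\Lambda|}\min_P\Big[H(P|Q)+\sum_x\langle W_N(Y_x)\rangle_P\Big].\tag{2.3}$$

The term $V^0_\Lambda$ consists of $-h(Q)/|\Lambda|$ and of the contributions fixed by the second moments. As $L\to\infty$ it tends to

$$\begin{aligned}V^0={}&\tfrac N2m^2\hat\epsilon(0)+NU(\rho)+U'(\rho)\,[G_L(0)-G(0)]\\&+\tfrac12\int_p\big[\hat\epsilon\,\hat G_L-\ln(2\pi e\hat G_L)\big]+\tfrac{N-1}2\int_p\big[\hat\epsilon\,\hat G-\ln(2\pi e\hat G)\big].\end{aligned}\tag{2.4}$$

We shall bound $\Phi$ from both sides in terms of the bubble and the longitudinal self-energy,

$$\hat\Pi(p)=\int_k\hat G(k)\hat G(p-k),\qquad\Sigma(p)=\frac{4um^2}{1+2u\hat\Pi(p)}.\tag{2.5}$$

Note that $\Pi_B=G_B\circ G_B$. In this section $\liminf$ and $\limsup$ refer to $N,L\to\infty$ at arbitrary relative speed.

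**Independent blocks.** Changing the covariance of all components would cost an entropy of order $N$. We therefore split it exactly into a block diagonal part and a remainder of small trace. Tile the lattice, with any offset, by translates of a cube $B$ of side $\ell$, and call *blocks* those contained in $\Lambda$. For a matrix $c$ on $B$, let $c^\Lambda$ equal $c$ on each block and vanish elsewhere.

**Lemma 1.** *For each $\delta>0$ there is $\eta>0$ such that, for all large $\ell$, some $c\ge0$ satisfies*

$${\rm Tr}(G_B-c)\le\delta|B|,\qquad(1+\eta)\,c^\Lambda\le\big[(1/\hat G)_\Lambda\big]^{-1}\le G_\Lambda\quad\text{for all }\Lambda.\tag{2.6}$$

*Proof.* The function $\hat G$ is an increasing limit of positive continuous even functions. By Weierstrass' theorem there is a real even kernel $a$ of finite support with $(1+\eta)\hat a^2\le\hat G$ and $\int_p(\hat G-\hat a^2)\le\delta/2$.

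Let $I$ project on the sites $y$ for which $y+{\rm supp}\,a$ lies in a single block, and set $c^\Lambda=aIa$. The trace bound holds for large $\ell$. The operator $aI$ takes values supported in $\Lambda$, and $(1+\eta)(aI)^t(1/\hat G)_\Lambda(aI)\le1$. This is equivalent to the first matrix inequality. The second is (T2). ∎

In particular $c\le G_B$, so that

$$\Pi_B-c\circ c\ge0,\qquad{\rm Tr}(\Pi_B-c\circ c)\le2G(0)\delta|B|.\tag{2.7}$$

The next lemma covers two cases. In this section $\phi=(\sqrt Nm_\parallel+\sigma,\phi_\perp)$, with $m_\parallel=m$ and $n=N-1$ transverse components. In Section 3 we take $n=N$ and $\phi=\phi_\perp$, with $m_\parallel=0$ and no field $\sigma$.

Let $R$ be a centred Gaussian law in which $\sigma$ and the components of $\phi_\perp$ are independent. Suppose that the transverse components have a common covariance at least $c^\Lambda$. Suppose also that $\sigma$ is independent on different blocks, with covariance $\gamma_B$ on each. We put

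$$\Theta(x,y)=\phi_{\perp x}\cdot\phi_{\perp y}/N,\qquad C(q)=2c\circ c+4q\circ c+4m_\parallel^2\gamma_B.$$

**Lemma 2.** *Let $\Psi$ be a bounded continuous function of symmetric matrices on $B$. Suppose that $\Psi(c+q)\le\frac12\ln\det[1+uC(q)]$ whenever $q\ge0$ and $q_{xx}=\rho-m_\parallel^2-c_{xx}$ for all $x$. Then every $P$ satisfies*

$$H(P|R)+\sum_x\langle W_N(Y_x)\rangle_P\ge\sum_{\rm blocks}\langle\Psi(\Theta_B)\rangle_P-\omega_N|\Lambda|,\tag{2.8}$$

*where $\omega_N\to0$ does not depend on $P$ or $\Lambda$.*

*Proof.* Under $R$ write $\phi_\perp=\zeta+\psi$, with $\zeta$ of covariance $c^\Lambda$ and $\psi$ independent of it. Given $\psi$, the blocks are independent. By (E1) and $W_N\ge0$, it suffices to show on one block that

$$\limsup_{N\to\infty}\ \sup_\psi\Big\langle e^{\Psi(\Theta_B)-\sum_{x\in B}W_N(Y_x)}\Big\rangle_{\zeta,\sigma}\le1.\tag{2.9}$$

Take any sequence of fields $\psi$, and put $q_{xy}=\psi_x\cdot\psi_y/N$. We have $Y_x=X_x+2m_\parallel\sigma_x+\sigma_x^2/\sqrt N+b_x$, where

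$$X_x=\frac{\zeta_x^2-nc_{xx}+2\psi_x\cdot\zeta_x}{\sqrt N},\qquad b_x=\sqrt N\Big(m_\parallel^2+q_{xx}+\frac nNc_{xx}-\rho\Big).\tag{2.10}$$

Along a subsequence, either $b$ converges or some $|b_x|$ diverges. In the second case $\langle(Y_x-b_x)^2\rangle=O(1+q_{xx})=o(b_x^2)$. Hence $|Y_x|\to\infty$ in probability, and the expectation in (2.9) tends to zero.

In the first case we may assume that $q$ converges. Its limit has the prescribed diagonal, and $\Theta_B\to c+q$ in probability. Rotate $\psi$ into the first $|B|$ components. The linear term of $X$ is Gaussian with covariance $4q\circ c$, and these components contribute negligibly to the quadratic term. By the central limit theorem, $Y$ converges in law to a Gaussian of mean $b$ and covariance $C(q)$. The expectation therefore tends to

$$e^{\Psi(c+q)}\det[1+uC(q)]^{-1/2}\,e^{-\frac u2b[1+uC(q)]^{-1}b}\le1.\qquad∎$$

**The lower bound.** Let $\hat\gamma=1/D$ be positive, even and continuous. Give $R$ the transverse covariance $G_\Lambda$. Give $\sigma$ the covariance $\gamma_B$ on each block, and independent unit variances on the remaining sites. Since $q\circ c\ge0$, Lemma 2 applies with the constant $\Psi=\frac12\ln\det[1+2uc\circ c+4um^2\gamma_B]$. By (1.2), (2.7) and (T3),

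$$\frac{2\Psi}{|B|}\ge\int_p\ln\big(1+2u\hat\Pi+4um^2\hat\gamma\big)-4uG(0)\delta.$$

By (E3), $H(P|Q)=H(P|R)-H(Q|R)$. The last term involves only $\sigma$, and (T2) and (T3) give

$$\frac{2H(Q|R)}{|\Lambda|}\le\frac{{\rm Tr}\,(1/\hat\gamma)_BG_{L,B}+\ln\det\gamma_B}{|B|}-1-\int_p\ln\hat G_L+O(\ell/L).$$

We let $N,L\to\infty$, then $\ell\to\infty$, then $\delta\to0$, and obtain

$$2\liminf\Phi\ge\int_p\ln(1+2u\hat\Pi)+\int_p\Big[\ln\big(\hat G_L(D+\Sigma)\big)+1-D\hat G_L\Big].$$

By dominated convergence this extends to measurable even $D$ lying between two positive constants. The last integrand is concave in $D$, and its maximum over $D\ge0$ is at $D_*=(1/\hat G_L-\Sigma)_+$. We truncate $D_*$ to $[1/A,A]$ and let $A\to\infty$. Monotone convergence gives

$$\liminf\Phi\ge\tfrac12\int_p\big[\ln(1+2u\hat\Pi)+j(\Sigma\hat G_L)\big],\qquad j(z)=\begin{cases}z,&z\le1,\\1+\ln z,&z>1.\end{cases}\tag{2.11}$$

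**The upper bound.** We need a trial measure with exactly the prescribed moments. On one block let $\nu$ be the Gaussian law of $\zeta$, and let $\nu_\beta\propto e^{-u|X+\beta|^2/2}\nu$, with $X$ as in (2.10). Put $M=1+2uc\circ c+4uq\circ c$. By (E1) and the central limit theorem used above,

$$H(\nu_\beta|\nu)+\tfrac u2\langle|X+\beta|^2\rangle_{\nu_\beta}=\tfrac12\ln\det M+\tfrac u2\,\beta M^{-1}\beta+o(1)\tag{2.12}$$

as $N\to\infty$, uniformly for bounded $\beta$ and $q$. In the same range $d\nu_\beta/d\nu$ is uniformly bounded. All moments of $X$ therefore stay bounded, and the law of large numbers for $\zeta_x\cdot\zeta_y/N$ remains valid in mean.

For the present purpose we take $\psi=0$, so that $q=0$. Let $\sigma$ be Gaussian with covariance $G_L$. Given $\sigma$, choose $\zeta$ independently on each block. Its law is $\nu^\sigma=\nu_{2m\sigma}$ if $|\sigma|\le b_0$ on that block, and $\nu^\sigma=\nu$ otherwise. Outside the blocks put $\zeta=0$.

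By $O(n)$ invariance, $\zeta$ has zero conditional mean and uncorrelated components. Their covariance on a block is $c_N=c^{1/2}(1+o(1))c^{1/2}$. For large $N$, (2.6) allows an independent Gaussian field $\chi$ of covariance $G_\Lambda-c_N^\Lambda$. The law $P$ of $(\sqrt Nm+\sigma,\ \zeta+\chi)$ then has exactly the required moments.

Let $\nu'$ be the Gaussian of covariance $c_N$. Replacing each $\nu^\sigma$ by $\nu'$ turns $P$ into $Q$. Since $\ln(d\nu'/d\nu)$ is quadratic, (E2) gives

$$H(P|Q)\le\sum_{\rm blocks}\langle H(\nu^\sigma|\nu')\rangle=\sum_{\rm blocks}\big[\langle H(\nu^\sigma|\nu)\rangle-H(\nu'|\nu)\big]\le\sum_{\rm blocks}\langle H(\nu^\sigma|\nu)\rangle.$$

For the interaction we have, in every moment,

$$Y_x=X_x-\langle X_x\rangle+2m\sigma_x+\Delta_x+O(N^{-1/2}),\qquad\Delta_x=\frac{2\zeta_x\cdot\chi_x+\chi_x^2-\langle\chi_x^2\rangle}{\sqrt N}.$$

All moments of $Y_x$ are bounded uniformly in $x$, $N$ and $L$. The term $\Delta_x$ has zero mean given $\sigma$ and $\zeta$, and $\langle\Delta_x^2\rangle\le4G(0)[G(0)-c_{xx}]+o(1)$. Hence

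$$\langle W_N(Y_x)\rangle\le\tfrac u2\langle(X_x+2m\sigma_x)^2\rangle+2uG(0)[G(0)-c_{xx}]+o(1).$$

The sites outside the blocks contribute $O(\ell/L)$ to $\Phi$. We apply (2.12) and then let $b_0\to\infty$, which removes the contribution of the event $|\sigma|>b_0$. The result is

$$\limsup\Phi\le\frac{\ln\det M+4um^2\,{\rm Tr}\,M^{-1}G_{L,B}}{2|B|}+2uG(0)\delta.$$

Here $M\le1+2u\Pi_B$. By (1.2) and (2.7), the matrix $M^{-1}-(1+2u\Pi_B)^{-1}$ lies between $0$ and $1$ and has trace at most $4uG(0)\delta|B|$. For any $A>0$, its trace against $G_{L,B}$ is thus at most

$$|B|\Big[4uG(0)\delta A+\int_p(\hat G_L-A)_+\Big].$$

We use (T1)–(T3) and let $\ell\to\infty$, $\delta\to0$, $A\to\infty$ in this order. This gives

$$\limsup\Phi\le\tfrac12\int_p\big[\ln(1+2u\hat\Pi)+\Sigma\hat G_L\big].\tag{2.13}$$

**Reversals of the condensate.** The bound (2.13) is not always optimal. Let $m>0$, and let $t>0$ be such that $\hat G_L-t$ is positive with integrable logarithm. Construct $P$ as above for $\hat G_L-t$, and call $Q_t$ the corresponding Gaussian. Replace the first component by $\iota_x\phi^1_x/\theta$, where the $\iota_x$ are independent signs of mean $\theta$ and

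$$\theta^{-2}=\frac{Nm^2+G_L(0)}{Nm^2+G_L(0)-t}=1+O(1/N).$$

The mean and the off-diagonal covariances are unchanged, while the variance increases by exactly $t$. The new law $P'$ is therefore admissible for $\hat G_L$. Each $Y_x$ changes by $O(N^{-1/2})$ in every moment.

Neither the dilation nor the random signs lower the entropy. Hence $H(P'|Q)\le H(P|Q_t)+h(Q)-h(Q_t)$, and (T3) yields

$$\limsup\Phi\le\tfrac12\int_p\Big[\ln(1+2u\hat\Pi)+\Sigma\,(\hat G_L-t)+\ln\frac{\hat G_L}{\hat G_L-t}\Big].\tag{2.14}$$

For $\hat G_L=1/\Sigma+t$ the right side equals that of (2.11). Collecting the bounds, we have proved the following result.

**Theorem 1.** *Under the assumptions of this section, let $N,L\to\infty$ in any manner. All limit points of $\Phi$ lie between the bounds (2.11) and (2.13). Moreover:*

*(a) If $\Sigma\hat G_L\le1$ almost everywhere, then*

$$\Phi\to\tfrac12\int_p\ln(1+2u\hat\Pi)+2um^2\int_p\frac{\hat G_L}{1+2u\hat\Pi}.\tag{2.15}$$

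*(b) If $m>0$ and $\hat G_L=1/\Sigma+t$ with any $t>0$, then*

$$\Phi\to\tfrac12\int_p\ln(1+2u\hat\Pi)+\tfrac12\int_p\big[1+\ln(\Sigma\hat G_L)\big],\tag{2.16}$$

*which is strictly smaller than the right side of (2.15).*

For the quartic potential $2u=\lambda/6$. The sum of (2.4) and (2.15) is then, up to a constant, the lattice form of eq. (2.13) of [3]. The physical propagator, $\hat G_L^{-1}=\hat G^{-1}+\Sigma$, falls under case (a).

Case (b) shows that the threshold cannot be raised by any positive constant. There it is cheaper to produce the longitudinal variance by reversing the condensate on a fraction $O(1/N)$ of the sites, an effect that the bubble chains miss. It is analogous to the Maxwell construction described in zero dimensions in [12].

## 3 The equilibrium state of the O(N) model

We now set the sources to zero. We normalize $\min\hat\epsilon=0$, absorbing a linear term in $U$. The leading order equations are

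$$\hat G=\frac1{\hat\epsilon+r},\qquad r=2U'(\rho)\ge0,\qquad\rho=m^2+G(0),\qquad rm^2=0.\tag{3.1}$$

We assume that they have a solution satisfying (2.2). By monotonicity in $r$, this is the case whenever $U''>0$ on $[0,\infty)$. If $m>0$, we also assume that the set $\mathcal K$ of zeros of $\hat\epsilon$ is finite.

Let $E=(1/\hat G)_\Lambda$. From now on $Q$ is the centred Gaussian with covariance $E^{-1}$ for each component. By (E1),

$$-\frac{\ln Z}{|\Lambda|}=Nf_{0,\Lambda}+\min_P\mathcal C(P),\qquad\mathcal C(P)=\frac{H(P|Q)+\sum_x\langle W_N(Y_x)\rangle_P}{|\Lambda|}.\tag{3.2}$$

The minimum is unconstrained and is attained at the Gibbs measure. By (T3), the Gaussian term $f_{0,\Lambda}$ tends to

$$f_0=U(\rho)-\rho U'(\rho)+\tfrac12\int_p\ln\frac{\hat\epsilon+r}{2\pi}.$$

**The condensates.** Consider real vector fields $v$ that are superpositions of the waves $e^{ikx}$, $k\in\mathcal K$, and have $|v_x|=m$ at every site. Let $\mathcal M$ be the set of their Gram kernels $q(x,y)=v_x\cdot v_y$. For $m=0$ we put $\mathcal M=\{0\}$. The set $\mathcal M$ is compact and invariant under translations, although its elements need not be translation invariant. We define

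$$F(q)=\lim_{L\to\infty}F_\Lambda(q),\qquad F_\Lambda(q)=\frac1{2|\Lambda|}\ln\det\big[1+2u\Pi_\Lambda+4u\,q_\Lambda\circ G_\Lambda\big].\tag{3.3}$$

To see that the limit exists, note that (1.2) and (2.7) give

$$F_B(q)-2u\rho\delta\le\frac1{2|B|}\ln\det\big[1+2uc\circ c+4u\,q_B\circ c\big]\le F_B(q).\tag{3.4}$$

Fischer's determinant inequality bounds $F_\Lambda$ from above by the average of $F_B$ over the blocks, up to boundary terms. The inequality $G_\Lambda\ge c^\Lambda$ and (3.4) bound it from below by the same average minus $2u\rho\delta$. After averaging over offsets, $F_\Lambda(q)$ is within $2u\rho\delta+o(1)$ of $|\Lambda|^{-1}\sum_{x\in\Lambda}F_{B+x}(q)$.

The summand is a continuous function of $q$ and of the phases $e^{ikx}$. Approximating it by trigonometric polynomials shows that its mean converges uniformly in $q$. Since $\delta$ is arbitrary, the limit (3.3) is uniform on $\mathcal M$, continuous, and invariant under translations.

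**The lower bound.** Extend $\phi$ by zero outside $\Lambda$. By the *local law* of $P$ we mean the law of the kernel $\Theta(x+\cdot,x+\cdot)$, with $x$ uniform in $\Lambda$.

**Lemma 3.** *Let $N,L\to\infty$, and let the measures $P$ have bounded $\mathcal C(P)$. Their local laws are tight. Along a subsequence on which these converge to $\pi$, one has $\Theta-G\in\mathcal M$ almost surely under $\pi$, and $\liminf\mathcal C(P)\ge\langle F(\Theta-G)\rangle_\pi$.*

*Proof.* Since $W_N\ge\kappa Y^2$, the mean square of $\Theta(0,0)-\rho$ is $O(1/N)$. All entries of $\Theta$ are then uniformly bounded in mean square, which gives tightness. The limit $\pi$ is translation invariant, with $\Theta(y,y)=\rho$. Lemma 2 with $R=Q$, averaged over offsets, gives

$$\liminf\mathcal C(P)\ge|B|^{-1}\langle\Psi(\Theta_B)\rangle_\pi.\tag{3.5}$$

First choose $\Psi=A\min\{1,{\rm dist}(\Theta_B-c,\text{positive matrices})\}$ and let $A\to\infty$. We find $\Theta_B\ge c$ almost surely. Let $w$ be a finitely supported test function. For large $\ell$, the trace bound in (2.6) provides a translate of $w$ inside $B$ with $w(G_B-c)w\le2\delta\|w\|_1^2$. By translation invariance, and since $\delta$ is arbitrary, $q=\Theta-G$ is almost surely a positive kernel. Its diagonal is $m^2$, so $q=0$ if $m=0$.

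Next apply (E1) with $f=\alpha\,\phi E\phi/2$ and $0<\alpha<1$. This gives $\alpha\langle\phi E\phi\rangle_P\le2H(P|Q)-N|\Lambda|\ln(1-\alpha)$. We divide by $N|\Lambda|$, pass to the limit, and let $\alpha\to0$. The result is

$$\sum_z[\epsilon(z)+r\delta_{z0}]\,\langle\Theta(0,z)\rangle_\pi\le1.$$

The part $G$ of $\Theta$ alone contributes $1$. Hence, for $m>0$, the spectral measure of $\langle q\rangle_\pi$ is carried by $\mathcal K$. Almost surely, then, $wqw=0$ for all finitely supported $w$ whose transform vanishes on $\mathcal K$; a countable basis of such $w$ suffices to check this. Write $q(x,y)=v_x\cdot v_y$ in a Hilbert space. The map $w\mapsto\sum_xw_xv_x$ depends only on the values of $\hat w$ on $\mathcal K$, which means that $q\in\mathcal M$.

Finally, by Tietze's theorem we may choose $\Psi$ so that the hypothesis of Lemma 2 holds with equality. Since $\Theta_B-c\ge q_B$, eqs. (3.4) and (3.5) give $\liminf\mathcal C(P)\ge\langle F_B(q)\rangle_\pi-2u\rho\delta$. Now let $\ell\to\infty$ and $\delta\to0$. ∎

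**The upper bound.** Fix $q\in\mathcal M$, realized by a field $v$ with at most $|\mathcal K|$ components, and put $\psi=\sqrt Nv$. Let $P$ be the law of $\psi+\zeta+\chi$. Here $\zeta$ has the law $\nu_0$ of (2.12), independently on each block. The independent Gaussian field $\chi$ has covariance $E^{-1}-c^\Lambda$, whose diagonal we call $s_x$. Let $Q_\psi$ be $Q$ shifted by $\psi$. Then

$$H(P|Q)=H(P|Q_\psi)+\tfrac12\psi E\psi+\psi E\langle\zeta\rangle,\qquad H(P|Q_\psi)\le\sum_{\rm blocks}H(\nu_0|\nu).$$

On the infinite lattice $(\epsilon+r)\psi=0$. As $\epsilon$ is summable, $\sum_{x\in\Lambda}|(E\psi)_x|=o(|\Lambda|)$ at fixed $N$. The fields $\psi$ and $\langle\zeta\rangle$ are bounded at fixed $N$, so the two terms containing $E\psi$ are $o(|\Lambda|)$. Furthermore,

$$Y_x=X_x+\Delta_x+\sqrt N\,[(E^{-1})_{xx}-G(0)],\qquad\Delta_x=\frac{2(\psi_x+\zeta_x)\cdot\chi_x+\chi_x^2-\langle\chi_x^2\rangle}{\sqrt N}.$$

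The square bracket lies in $[-G(0),0]$. Its average tends to zero as $L\to\infty$, because (2.6) holds for every $\delta$. It therefore does not contribute at fixed $N$.

As before, $\Delta_x$ has zero mean given $\zeta$, and $X_x+\Delta_x$ has bounded moments. Also $\langle\Delta_x^2\rangle\le4\rho s_x+o(1)$, with $\sum_{x\in B}s_x\le\delta|B|$. Eqs. (2.12) and (3.4) now give

$$\limsup_{N\to\infty}\limsup_{L\to\infty}\mathcal C(P)\le\sup_xF_{B+x}(q)+2u\rho\delta.$$

The right side tends to $F(q)$ as $\ell\to\infty$ and $\delta\to0$. Applying Lemma 3 to the Gibbs measures, we obtain our second result.

**Theorem 2.** *Under the assumptions of this section,*

$$\lim_{N\to\infty}\limsup_{L\to\infty}\Big|-\frac{\ln Z}{|\Lambda|}-Nf_0-\min_{q\in\mathcal M}F(q)\Big|=0.\tag{3.6}$$

*In the same order of limits, every limit point of the local law of the Gibbs measure is carried by the kernels $G+q$ with $q$ a minimizer of $F$.*

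The minimum is explicit under a simple condition on $\mathcal K$. Suppose that $k-k'=l-l'\ne0$ modulo $2\pi$ occurs in $\mathcal K$ only for $(l,l')=(k,k')$ or $(-k',-k)$. Write $q(x,y)=\sum a_{kk'}e^{i(kx-k'y)}$. Reality of $v$ gives $a_{kk'}=a_{-k',-k}$, so the constancy of $q(x,x)$ forces $a$ to be diagonal. By (T3),

$$F(q)=\tfrac12\int_p\ln\Big[1+2u\hat\Pi(p)+4u\sum_{k\in\mathcal K}a_{kk}\,\hat G(p-k)\Big].\tag{3.7}$$

The weights $a_{kk}$ are nonnegative, even in $k$, and sum to $m^2$. By concavity,

$$\min_{\mathcal M}F=\tfrac12\min_{k\in\mathcal K}\int_p\ln\Big[1+2u\hat\Pi(p)+2um^2\big(\hat G(p-k)+\hat G(p+k)\big)\Big].\tag{3.8}$$

For $\mathcal K=\{0\}$ this is the stationary value of the functional of [3]. In general it expresses order by disorder [13], a mechanism studied with self-consistent $1/N$ equations in [14].

**Nematic order at finite $N$.** Take $d=3$, the quartic potential, and

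$$\hat\epsilon=2J_1(\cos p_1+\cos p_2)+4J_2(1+\cos p_1\cos p_2)+2J_3(1-\cos p_3),$$

with $J_2>J_1/2>0$ and $J_3>0$. The zeros are $(\pi,0,0)$ and $(0,\pi,0)$, and both are nondegenerate minima. We assume only that $m^2=-6\mu^2/\lambda-\int_p1/\hat\epsilon>0$. This is the whole condensed phase of the $N=\infty$ theory.

The set $\mathcal M$ consists of the kernels $q^a=aq_1+(1-a)q_2$, where $0\le a\le1$ and $q_i(x,y)=m^2(-1)^{x_i-y_i}$. By (3.7), $F(q^a)$ is symmetric about $a=1/2$. It is strictly concave, because $J_1\neq0$ makes the two shifted propagators different. Therefore, for some $g>0$,

$$F(q^a)\ge\min_{\mathcal M}F+g\qquad(1/8\le a\le7/8).\tag{3.9}$$

We turn this gap into long range order by the chessboard method. It was applied in this way to a two-component model at low temperature in [15]. Put the system on a torus of side $L$, a multiple of $2\ell$, and divide it into cubic cells of side $\ell$ that share their faces. A cell is of *type* $i$ if $|\Theta-G-q_i|<m^2/4$ on all its nearest neighbour bonds. It is *bad* if it is of neither type.

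We claim that, for each $\ell$, all large $N$, and then all large $L$,

$${\rm Prob}(\text{all cells are bad})\le e^{-g|\Lambda|/2}.\tag{3.10}$$

The periodic action differs from (2.1) by at most a constant times $\sum_{x\in\partial\Lambda}\phi_x^2$. For any $\eta>0$ this is bounded by $\eta\sum_xW_N(Y_x)+C_{N,\eta}L^2$. Hence the periodic analogue of $\mathcal C$ differs from $\mathcal C$ by at most $\eta\,\mathcal C+C_{N,\eta}/L$.

Conditioning the Gibbs measure on an event raises the periodic functional by $-|\Lambda|^{-1}\ln{\rm Prob}$. If (3.10) failed, the conditioned measures would thus give a sequence with $\limsup\mathcal C\le\min F+g/2$.

By Lemma 3, a limit of their local laws is carried by the kernels $G+q^a$. In this limit, the condition defining each type is violated on some bond within a fixed distance of the origin, since this is a closed event whose probability tends to one. That forces $1/8\le a\le7/8$. Lemma 3 and (3.9) then give $\liminf\mathcal C\ge\min F+g$, a contradiction.

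All couplings lie within unit cubes and are symmetric under lattice reflections. The measure is therefore reflection positive for planes through sites. The chessboard estimate [16] and (3.10) bound the probability that $n$ given cells are bad by $e^{-g\ell^3n/2}$.

Cells of different types cannot share a face, since every face contains a bond on which $q_1$ and $q_2$ differ by $2m^2$. As $g$ does not depend on $\ell$, we may fix $\ell$ large. The usual Peierls argument then shows that any two cells have the same type with probability at least $9/10$. In a cell of type $1$ or $2$, the variable $\tau_x=\phi_x\cdot(\phi_{x+e_1}-\phi_{x+e_2})/N$ is within $m^2/2$ of $-2m^2$ or $2m^2$ respectively. This proves the following.

**Corollary.** *There are $\ell$ and $N_0$ such that, for every $N\ge N_0$ and all sufficiently large tori of side divisible by $2\ell$,*

$${\rm Prob}\big(\tau_x\tau_y>2m^4\big)\ge9/10\qquad\text{for all }x,y.$$

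Since $\tau$ is odd under the exchange of the first two axes, this lattice symmetry is spontaneously broken at finite $N$.

In summary, the bubble-chain functional is the exact next to leading order for $\Sigma\hat G_L\le1$, and this threshold is sharp. At equilibrium with frustrated couplings, the same order is given by a minimum over the possible condensates. Our results hold at fixed lattice spacing and give no rate for the remainder. For a general $\hat G_L$ violating the threshold we have only two-sided bounds, and its exact effective potential remains to be found.

## References

[1] J. M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D 10 (1974) 2428.

[2] A. J. Bray, Phys. Rev. Lett. 32 (1974) 1413.

[3] D. Dominici and U. Marini Bettolo Marconi, hep-ph/9311012.

[4] J. Berges, Nucl. Phys. A 699 (2002) 847; G. Aarts, D. Ahrensmeier, R. Baier, J. Berges and J. Serreau, hep-ph/0201308.

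[5] G. Fejős, A. Patkós and Zs. Szép, arXiv:0902.0473.

[6] G. Aarts and A. Tranberg, Phys. Rev. D 74 (2006) 025004.

[7] L. Lin and M. Lindsey, arXiv:1809.02901.

[8] M. V. Shcherbina, Theor. Math. Phys. 77 (1988) 1323.

[9] A. J. Kupiainen, Commun. Math. Phys. 73 (1980) 273.

[10] W. Jiang, P. Hou and Z. Li, arXiv:2611.14570.

[11] O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory*, Wiley, 1978.

[12] P. Millington and P. M. Saffin, arXiv:1905.09674.

[13] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique 41 (1980) 1263; C. L. Henley, Phys. Rev. Lett. 62 (1989) 2056; P. Chandra, P. Coleman and A. I. Larkin, Phys. Rev. Lett. 64 (1990) 88.

[14] M. Schecter, O. F. Syljuåsen and J. Paaske, arXiv:1705.08917.

[15] M. Biskup, L. Chayes and S. A. Kivelson, math-ph/0310001.

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1; M. Biskup, math-ph/0610025.
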